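# Linear orders in $\aleph_{\omega+1}$ when GCH first fails at $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume that GCH holds below $\aleph_\omega$ and fails at $\aleph_\omega$. We prove that there is no universal linear order of cardinality $\aleph_{\omega+1}$. Moreover, the least size of a jointly universal family is exactly $2^{\aleph_\omega}$. The same holds for every countable theory with the strict order property, and with any $\nu^{+\omega}$ in place of $\aleph_\omega$. The proof uses pcf theory and needs no square or approachability assumption.

---

By Kojman and Shelah [KjSh:409], there is no universal linear order in a regular $\lambda$ if $\kappa^+<\lambda<2^\kappa$ for some $\kappa$. The gap between $\kappa$ and $\lambda$ is what allows them to guess clubs. This leaves open the case $\lambda=\mu^+<2^\mu$ with $\mu$ a strong limit singular cardinal. See [Sh:1151] for a survey of the universality problem.

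There are positive results near this case. A universal linear order in $\aleph_1<2^{\aleph_0}$ is consistent [Sh:100]. For graphs at the successor of a singular cardinal, small universal families are consistent ([DjSh:659], and [Da] for $\aleph_{\omega+1}$), and so is a single universal graph [PoSh:1162]. In the other direction, [Sh:1164] derives non-existence for a particular non-simple theory from large dominating numbers.

Our aim is to decide the question at the first failure of GCH at $\aleph_\omega$, a situation which is consistent relative to large cardinals by [Mg]. Let $\mathrm{univ}(\lambda,T)$ be the least size of a family of models of $T$ of cardinality $\lambda$ such that every model of $T$ of cardinality $\lambda$ embeds into some member. Embeddings are elementary when $T$ is complete.

**Theorem.** *Let $\nu$ be infinite and $\mu=\nu^{+\omega}$. Assume that $2^\kappa=\kappa^+$ for $\nu\le\kappa<\mu$, and that $2^\mu>\mu^+$. Let $T$ be the theory of linear orders, or a complete theory of cardinality at most $\mu$ with the strict order property. Then $\mathrm{univ}(\mu^+,T)=2^\mu$.*

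We do use the instances of GCH, and we do not settle the problem for arbitrary strong limit singular $\mu$.

We code a subset of $\mu$ into a linear order, piece by piece, along a scale of length $\mu^+$. To read a piece after an embedding, we compare cuts with a filtration (1.3). This idea is from [KjSh:409]. However, the filtration now has length less than $\mu$, so we first have to locate the set being filtered, using only $\mu^+$ guesses. This is done in 1.6, by adapting Shelah's proof that $\mathrm{cf}([\aleph_\omega]^{\aleph_0},\subseteq)=\max\mathrm{pcf}\{\aleph_n:0<n<\omega\}$.

**1.1 Context.**

(a) $\nu$ is infinite, $\mu=\nu^{+\omega}$ and $\lambda=\mu^+$.

(b) $2^\kappa=\kappa^+$ for $\nu\le\kappa<\mu$.

(c) $\mathfrak a=\{\nu^{+n}:3\le n<\omega\}$. For $\theta\in\mathfrak a$ we write $\theta=\tau_\theta^+$ and $\tau_\theta=\sigma_\theta^+$, omitting the subscript when it is clear.

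So $2^{<\mu}=\mu$ and $2^{\aleph_0}<\min\mathfrak a$. For $\theta\in\mathfrak a$ we have $2^{<\sigma}=\sigma$, $2^\sigma=\tau$ and $2^\tau=\theta$.

Binary sequences are ordered lexicographically. For a club $D$, let $D(j)$ be its $j$-th member and $\mathrm{acc}(D)$ its set of limit points. The expressions $p\ell$ and $\sigma\ell$ below are ordinal products.

**1.2 Definition.** Let $\theta\in\mathfrak a$.

1) Fix a bijection $\mathrm{ind}=\mathrm{ind}_\theta$ from the set of bounded subsets of $\tau$ onto $\tau$. Fix a list $\langle\eta_\varepsilon:\varepsilon<\tau\rangle$ of ${}^\sigma2$ without repetitions.

2) Fix clubs $D_\xi=D_{\theta,\xi}$ of $\tau$, for $\xi<\theta$, such that:

- (a) for every club $E$ of $\tau$ and every large enough $\xi$, the set $D_\xi\setminus E$ is bounded;
- (b) if $\xi<\xi'$, then $D_{\xi'}\setminus\mathrm{acc}(D_\xi)$ is bounded;
- (c) $\mathrm{ind}(\{D_\xi(j'):j'\le j\})<D_\xi(j+1)$ for every $j<\tau$.

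[Why do they exist? List the clubs of $\tau$ as $\langle E_\xi:\xi<\theta\rangle$. At stage $\xi$ take a diagonal intersection of the at most $\tau$ clubs $E_\zeta$ for $\zeta\le\xi$ and $\mathrm{acc}(D_\zeta)$ for $\zeta<\xi$. Choose the members of $D_\xi$ inside it by induction, satisfying (c) at successor steps and taking suprema at limits.]

3) Let $p<\tau$ be a successor ordinal and $D$ a club of $\tau$. We say that $z\in{}^\tau2$ *writes $p$ along $D$* if
$$z(\sigma\ell+\zeta)=\eta_{D(p(\ell+1))}(\zeta)\qquad\text{for }1\le\ell<\tau\text{ and }\zeta<\sigma.$$
This determines $z\restriction[\sigma,\tau)$ and puts no demand on $z\restriction\sigma$.

4) For such $p$, let $R_p=\{p(\ell+1):\ell<\tau\}$. This is an unbounded set of successor ordinals. The member of $R_p$ following $j\in R_p$ is $j+p$, so any final segment of $R_p$ determines $p$.

5) Let $U$ be a linear order, $\bar v=\langle v_\varepsilon:\varepsilon<\tau\rangle$ a sequence in $U$, $u\in U$, and $D$ a club of $\tau$. Put
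$$\mathrm{cut}_i(u)=\{\varepsilon<i:v_\varepsilon<_Uu\},$$
$$R(\bar v,u,D)=\{j<\tau:\ j\text{ is a successor and }\mathrm{ind}(\mathrm{cut}_{D(j)}(u))<D(j+1)\}.$$

**1.3 Claim.** *Assume:*

(a) *$\theta\in\mathfrak a$, $U$ is a linear order and $Z\subseteq{}^\tau2$;*

(b) *$\langle I_z:z\in Z\rangle$ is a sequence of nonempty subsets of $U$, and $z<z'$ implies $I_z<I_{z'}$;*

(c) *$\bar v=\langle v_\varepsilon:\varepsilon<\tau\rangle$ is a sequence in $U$, and every $s\in{}^{<\tau}2$ which has an extension in $Z$ has an extension $z\in Z$ such that $I_z$ contains some $v_\varepsilon$.*

*Then there is $\xi^*<\theta$ with the following property. If $\xi^*\le\xi<\theta$, $z\in Z$ writes $p$ along $D_\xi$, and $u\in I_z$, then $R(\bar v,u,D_\xi)$ and $R_p$ agree on a final segment of $\tau$.*

*Proof.* For $s\in{}^{<\tau}2$ let $J_s$ be the convex hull in $U$ of $\bigcup\{I_z:s\subseteq z\in Z\}$. If $s<s'$ and neither extends the other, then $J_s<J_{s'}$. By (c), every nonempty $J_s$ contains some $v_\varepsilon$.

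Choose an increasing continuous chain $\langle M_i:i<\tau\rangle$ of elementary submodels of a large $H(\chi)$, each of cardinality $\sigma$, with $(\sigma+1)\cup i\subseteq M_i$. Let $M_0$ contain the objects in (a)–(c) and those fixed in 1.2(1). The set $E=\{i:M_i\cap\tau=i\}$ is a club of $\tau$. For $i\in E$, a bounded set $y\subseteq\tau$ is in $M_i$ iff $\mathrm{ind}(y)<i$, and $\eta_\varepsilon\in M_i$ iff $\varepsilon<i$.

We first prove:

> $(*)$ Let $i<i'$ be in $E$, $z\in Z$ and $u\in I_z$. Suppose that $s=z\restriction\gamma\in M_i$ and $t=z\restriction(\gamma+\sigma)\notin M_i$. Then $\mathrm{cut}_i(u)\in M_{i'}$ iff $t\in M_{i'}$.

Let $\mathcal T\in M_i$ be the set of $t'\supseteq s$ of length $\gamma+\sigma$ with $J_{t'}\neq\emptyset$. For $t'\in\mathcal T$ put
$$F(t')=\{\varepsilon<i:v_\varepsilon<J_{t'}\}.$$
The function $F$ belongs to $M_{i'}$.

No $v_\varepsilon$ with $\varepsilon<i$ lies in $J_t$. Otherwise $t$ would be the unique member of $\mathcal T$ whose $J$ contains $v_\varepsilon$, and so would belong to $M_i$. As $u\in J_t$ and $J_t$ is convex, it follows that $\mathrm{cut}_i(u)=F(t)$. So for $(*)$ it suffices to show that $F(t')\ne F(t)$ for every $t'\in\mathcal T\setminus\{t\}$.

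Suppose $t'<t$. Since $2^{<\sigma}=\sigma$, every extension of $s$ of length less than $\gamma+\sigma$ belongs to $M_i$. In particular this holds for the shortest initial segment $r$ of $t$ which is not an initial segment of $t'$. Hence $t$ is not the first member of $\mathcal T$ extending $r$, as otherwise $t\in M_i$.

Choose $t''\in\mathcal T$ with $r\subseteq t''$ and $t''<t$. Let $r'$ be the shortest initial segment of $t''$ which is not an initial segment of $t$. Then $r'\in M_i$, $J_{r'}\ne\emptyset$ and
$$J_{t'}<J_{r'}<J_t.$$
By elementarity there is $\varepsilon<i$ with $v_\varepsilon\in J_{r'}$. This $\varepsilon$ lies in $F(t)\setminus F(t')$. The case $t<t'$ is symmetric and gives a member of $F(t')\setminus F(t)$. So $(*)$ holds.

Let $\xi^*$ be given by 1.2(2)(a) for $E$. Let $\xi,z,p,u$ be as in the conclusion, and put $D=D_\xi$. Consider a successor ordinal $j>p$ so large that $D(j),D(j+1)\in E$ and $p,\ z\restriction\sigma\in M_{D(j)}$. As $j$ is a successor, we can write
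$$j=p\ell+r\quad\text{with }\ell\ge1\text{ and }1\le r\le p,$$
and $j\in R_p$ iff $r=p$. Let $s=z\restriction\sigma\ell$ and $t=z\restriction\sigma(\ell+1)$.

The sequence $s$ is definable from $z\restriction\sigma$, $p$, $\ell$ and $\{D(j'):j'\le p\ell\}$. By 1.2(2)(c) the last set has index less than $D(p\ell+1)\le D(j)$. Also $\ell<j\le D(j)$. So $s\in M_{D(j)}$.

The last block of $t$ is $\eta_{D(p\ell+p)}$, and $D(p\ell+p)\ge D(j)$. So $t\notin M_{D(j)}$.

If $r<p$, then $D(p\ell+p)\ge D(j+1)$, so $t\notin M_{D(j+1)}$. If $r=p$, then the argument given for $s$, with $\ell+1$ in place of $\ell$, shows that $t\in M_{D(j+1)}$.

By $(*)$, therefore, $\mathrm{cut}_{D(j)}(u)\in M_{D(j+1)}$ iff $j\in R_p$. This is the desired conclusion. $\square_{1.3}$

$$*\qquad*\qquad*$$

We need the following from pcf theory; see [Sh:g] or [AbMg].

**1.4 Fact.** 1) There are an infinite $\mathfrak b\subseteq\mathfrak a$ and a sequence $\langle g_\alpha:\alpha<\lambda\rangle$ in $\prod\mathfrak b$ such that:

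- (a) the sequence is strictly increasing and cofinal modulo finite sets;
- (b) any $\lambda$ members of $\prod(\mathfrak a\setminus\mathfrak b)$ have a common strict upper bound modulo finite sets.

2) $\mathrm{cf}([2^\mu]^\lambda,\subseteq)=2^\mu$.

*Proof.* As $\mathfrak a$ is an interval of regular cardinals and $(\min\mathfrak a)^{\aleph_0}<\mu$, the set $\mathrm{pcf}(\mathfrak a)$ is the interval of regular cardinals from $\min\mathfrak a$ to $\mu^{\aleph_0}=2^\mu$ inclusive. It has cardinality at most $2^{\aleph_0}$, and $\mathrm{pcf}(\mathrm{pcf}(\mathfrak a))=\mathrm{pcf}(\mathfrak a)$.

1) Let $\mathfrak b$ be a generator for $\lambda$. The ideal $J_{<\lambda}[\mathfrak a]$ consists of the finite sets. The product $\prod\mathfrak b/J_{<\lambda}[\mathfrak a]$ has true cofinality $\lambda$, and $\prod\mathfrak a/J_{\le\lambda}[\mathfrak a]$ is $\lambda^+$-directed.

2) For singular $\rho\in(\lambda,2^\mu)$ we have
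$$\mathrm{cf}([\rho]^\lambda,\subseteq)=\max\mathrm{pcf}(\mathrm{Reg}\cap(\lambda,\rho))\le2^\mu.$$
For successor cardinals use $\mathrm{cf}([\rho^+]^\lambda,\subseteq)\le\rho^+\cdot\mathrm{cf}([\rho]^\lambda,\subseteq)$. There is no regular limit cardinal in $(\lambda,2^\mu]$, so induction gives the upper bound. The lower bound is clear when $2^\mu>\lambda$. If $2^\mu=\lambda$, part (2) is to be read as an upper bound only; we do not use that case. $\square_{1.4}$

**1.5 Definition.** 1) Fix $\mathfrak b$ and $\langle g_\alpha:\alpha<\lambda\rangle$ as in 1.4.

2) For $\gamma<\mu$ fix a bijection $e_\gamma:|\gamma|\to\gamma$. For $B\subseteq\mu$ let $\mathrm{cl}(B)$ be the closure of $B$ under the partial functions $(\gamma,\zeta)\mapsto e_\gamma(\zeta)$ and $(\gamma,\varepsilon)\mapsto e_\gamma^{-1}(\varepsilon)$. So $|\mathrm{cl}(B)|\le|B|+\aleph_0$.

3) For $\delta<\lambda$ fix an increasing sequence $\langle Y_{\delta,k}:k<\omega\rangle$ of sets of cardinality less than $\mu$ with union $\delta$.

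4) Let $\mathcal P$ be the family of countable sets included in some $Y_{\delta,k}$. Since $\mu$ is a strong limit, $|\mathcal P|=\lambda$.

The next claim replaces an arbitrary sequence of small sets by one from a list of length $\lambda$ prepared in advance.

**1.6 Claim.** *Let $\mathcal C\subseteq{}^\omega\mu$ have cardinality at most $\lambda$. There is a family $\mathcal H$ of at most $\lambda$ countable subsets of $\mu$ such that (A) implies (B), where:*

(A)

- (a) *$K\subseteq\omega$ is infinite, and $\langle\theta_k:k\in K\rangle$ is a strictly increasing sequence in $\mathfrak b$;*
- (b) *for $k\in K$, we have $S_k\subseteq\mu$ and $|S_k|<\min(\mathfrak b\setminus(\theta_k+1))$;*
- (c) *$|X_1|=\lambda$, and for $\alpha\in X_1$ we have $c_\alpha\in\mathcal C$ and $c_\alpha(k)\in S_k$ for all $k\in K$.*

(B) *There are $H\in\mathcal H$, $k^*<\omega$ and $X\subseteq X_1$ of cardinality $\lambda$ such that $c_\alpha(k)\in\mathrm{cl}(H\cup\theta_k)$ for all $\alpha\in X$ and $k\in K\setminus k^*$.*

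*Proof.* We choose $h_\zeta\in\prod(\mathfrak a\setminus\mathfrak b)$ by induction on $\zeta<\omega_1$. For $w\subseteq\lambda$ and $y\subseteq\omega_1$ we write
$$H(w,y)=\bigcup_{\beta\in w}\mathrm{Rang}(g_\beta)\cup\bigcup_{\xi\in y}\mathrm{Rang}(h_\xi).$$
By 1.4(1)(b) we can choose $h_\zeta$ so that, for every $c\in\mathcal C$ and $w\in\mathcal P$, all but finitely many $\rho\in\mathfrak a\setminus\mathfrak b$ satisfy

$$(*)_1\qquad \mathrm{cl}\big(\mathrm{Rang}(c)\cup H(w,\zeta)\big)\cap\rho\subseteq h_\zeta(\rho).$$

Let $\mathcal H=\{H(w,y):w\in\mathcal P,\ y\subseteq\omega_1\text{ countable}\}$. This family has cardinality at most $\lambda$.

Now assume (A). Choose $\beta_\zeta<\lambda$ by induction on $\zeta<\omega_1$ so that all but finitely many $\rho\in\mathfrak b$ satisfy

$$(*)_2\qquad \mathrm{cl}\Big(\bigcup\{S_k:\theta_k<\rho\}\cup H(\{\beta_\xi:\xi<\zeta\},\zeta)\Big)\cap\rho\subseteq g_{\beta_\zeta}(\rho).$$

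This is possible by 1.4(1)(a), since by (a) and (b) the closure has cardinality less than $\rho$.

The $\beta_\zeta$ are bounded by some $\delta<\lambda$. So there are $m<\omega$ and an uncountable $\Omega\subseteq\omega_1$ with $\beta_\zeta\in Y_{\delta,m}$ for all $\zeta\in\Omega$. For countable $y\subseteq\Omega$, the set $w(y)=\{\beta_\zeta:\zeta\in y\}$ belongs to $\mathcal P$.

Fix $\alpha\in X_1$. For each $\zeta\in\Omega$ consider $(*)_2$, and $(*)_1$ with $c=c_\alpha$ and $w=w(\Omega\cap\zeta)$. Both hold for all relevant $\rho$ above some member of $\mathfrak a$. Choose $y\subseteq\Omega$ of order type $\omega$ such that one bound $\rho^*$ works for every $\zeta\in y$. Put $H=H(w(y),y)\in\mathcal H$.

Let $k\in K$ satisfy $\theta_k\ge\rho^*$, and let $B=\mathrm{cl}(H\cup\{c_\alpha(k)\})$. Then:

> $(*)_3$ If $\rho\in\mathfrak a$, $\rho>\theta_k$ and $\varepsilon\in B\cap\rho$, then $\varepsilon<\gamma$ for some $\gamma\in H\cap\rho$.

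[Why? For some $\zeta\in y$, the ordinal $\varepsilon$ is in the closure of $\{c_\alpha(k)\}\cup H(w(y\cap\zeta),y\cap\zeta)$. If $\rho\notin\mathfrak b$, take $\gamma=h_\zeta(\rho)$ and use $(*)_1$. If $\rho\in\mathfrak b$, take $\gamma=g_{\beta_\zeta}(\rho)$ and use $(*)_2$, recalling that $c_\alpha(k)\in S_k$.]

We prove by induction on $\rho\in\mathfrak a\setminus\theta_k$ that $B\cap\rho\subseteq\mathrm{cl}(H\cup\theta_k)$. For $\rho=\theta_k$ this is clear. Given $\varepsilon\in B\cap\rho^+$, choose $\gamma\in H\cap\rho^+$ above $\varepsilon$ by $(*)_3$. Then $e_\gamma^{-1}(\varepsilon)\in B\cap\rho\subseteq\mathrm{cl}(H\cup\theta_k)$, and hence $\varepsilon\in\mathrm{cl}(H\cup\theta_k)$. In particular $c_\alpha(k)\in\mathrm{cl}(H\cup\theta_k)$.

There are only $2^{\aleph_0}<\lambda$ possible pairs $(y,\rho^*)$. So one pair serves $\lambda$ many $\alpha$, which gives (B). $\square_{1.6}$

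$$*\qquad*\qquad*$$

**1.7 Definition.** Let $A\subseteq\mu$.

1) For $\theta\in\mathfrak b$ let $p_A(\theta)=\mathrm{ind}_\theta(A\cap\sigma_\theta)+1$. If $A\ne A'$, then $p_A(\theta)\ne p_{A'}(\theta)$ for all large $\theta$.

2) For $\alpha<\lambda$ let $x^A_\alpha\in{}^\mu2$ be the unique sequence such that:

- (a) for each $\theta\in\mathfrak b$, the sequence $x^A_\alpha\restriction\tau_\theta$ writes $p_A(\theta)$ along $D_{\theta,g_\alpha(\theta)}$;
- (b) $x^A_\alpha$ is zero outside the pairwise disjoint intervals $[\sigma_\theta,\tau_\theta)$, $\theta\in\mathfrak b$.

3) Let $L_A=\{x^A_\alpha:\alpha<\lambda\}$, ordered lexicographically.

The $x^A_\alpha$ are pairwise distinct. Indeed, given $\alpha<\alpha'$, choose $\theta$ with $\xi=g_\alpha(\theta)<g_{\alpha'}(\theta)=\xi'$. For large $j\in R_{p_A(\theta)}$, the ordinal $D_{\xi'}(j)$ is a limit point of $D_\xi$ by 1.2(2)(b). The ordinal $D_\xi(j)$ is not, as $j$ is a successor. So the corresponding blocks differ.

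**1.8 Claim.** *Let $U$ be a linear order of cardinality $\lambda$. Then $L_A$ embeds into $U$ for at most $\lambda$ sets $A\subseteq\mu$.*

*Proof.* We may assume that the universe of $U$ is $\lambda$.

**Stage A: choices depending only on $U$.**

Let $u\sim_{\delta,k}u'$ mean that $u$ and $u'$ compare in the same way ($<_U$, $=$ or $>_U$) with each member of $Y_{\delta,k}$. The classes are convex, and there are fewer than $\mu$ of them. Number them by ordinals below $\mu$, and let $c_{\delta,u}(k)$ be the number of the class of $u$.

Apply 1.6 to $\mathcal C=\{c_{\delta,u}:\delta,u<\lambda\}$ to get $\mathcal H$. For $H\in\mathcal H$ and $\theta\in\mathfrak b$, fix a list of $\mathrm{cl}(H\cup\theta)$ of length $\theta$.

For all $\delta,\beta<\lambda$, $k<\omega$, $H\in\mathcal H$ and $\theta\in\mathfrak b$, fix a sequence
$$\bar v[\delta,k,H,\theta,\beta]\in{}^{\tau_\theta}U$$
which meets every $\sim_{\delta,k}$-class whose number is among the first $g_\beta(\theta)$ entries of this list. There are at most $\tau_\theta$ such classes, so this is possible.

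Now let $f$ embed $L=L_A$ into $U$, and write $x_\alpha=x^A_\alpha$. We shall attach to $A$ one of $\lambda$ possible tuples, from which $A$ can be recovered.

**Stage B: choosing the cardinals at which to read.**

Choose $Q\subseteq L$ of cardinality at most $\mu$ such that each $s\in{}^{<\mu}2$ with an extension in $L$ has one in $Q$. Choose $\delta<\lambda$ with $f[Q]\subseteq\delta$. For $\alpha<\lambda$ and $k<\omega$ let
$$C_k(\alpha)=\{x\in L:f(x)\sim_{\delta,k}f(x_\alpha)\}.$$
This is a convex subset of $L$.

Discard those $\alpha$ for which some $C_k(\alpha)$ is a singleton. Discard also those $\alpha$ for which, for some $\gamma<\mu$, $x_\alpha$ is the first or the last member of $L$ extending $x_\alpha\restriction\gamma$. At most $\mu$ indices are discarded.

For each remaining $\alpha$, let $d_k(\alpha)$ be the least coordinate at which two members of $C_k(\alpha)$ differ. Then:

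> $(*)_1$ $d_k(\alpha)$ tends to $\mu$ as $k$ tends to $\omega$.

[Why? Given $\gamma<\mu$, there are members of $L$ on both sides of $x_\alpha$ which extend $x_\alpha\restriction\gamma$. By the choice of $Q$, there are such members $q<x_\alpha<q'$ in $Q$. Once $f(q),f(q')\in Y_{\delta,k}$, the set $C_k(\alpha)$ lies between $q$ and $q'$. So $d_k(\alpha)\ge\gamma$.]

By 1.7(2)(b), there is a unique $\theta'_k(\alpha)\in\mathfrak b$ whose interval $[\sigma,\tau)$ contains $d_k(\alpha)$. As $2^{\aleph_0}<\lambda$, the sequence $\langle\theta'_k(\alpha):k<\omega\rangle$ has a constant value $\langle\theta'_k:k<\omega\rangle$ on some set $X_1$ of $\lambda$ remaining indices.

By $(*)_1$ there is an infinite $K\subseteq\omega$ on which $\theta'_k$ is strictly increasing and above $\min\mathfrak b$. For $k\in K$, let $\theta_k$ be the predecessor of $\theta'_k$ in $\mathfrak b$, and put $\tau_k=\tau_{\theta_k}$. Since $\tau_k\le\sigma_{\theta'_k}\le d_k(\alpha)$, we have:

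> $(*)_2$ For $\alpha\in X_1$ and $k\in K$, all members of $C_k(\alpha)$ have the same restriction to $\tau_k$.

Let $S_k=\{c_{\delta,f(x_\alpha)}(k):\alpha\in X_1\}$. Then:

> $(*)_3$ $|S_k|<\theta'_k$ for $k\in K$.

[Why? For each $\alpha\in X_1$, the set $C_k(\alpha)$ contains extensions of both $s^\frown\langle0\rangle$ and $s^\frown\langle1\rangle$, for some $s$ of length less than $\tau_{\theta'_k}$. Two disjoint convex sets cannot do this for the same $s$. There are only $\tau_{\theta'_k}$ sequences $s$.]

**Stage C: locating a dense set.**

By $(*)_3$ we can apply 1.6. After removing finitely many members of $K$, we get $H\in\mathcal H$ and $X\subseteq X_1$ of cardinality $\lambda$ such that
$$c_{\delta,f(x_\alpha)}(k)\in\mathrm{cl}(H\cup\theta_k)\qquad\text{for }\alpha\in X,\ k\in K.$$

For $k\in K$ put $Z_k=\{x_\alpha\restriction\tau_k:\alpha\in X\}$. For $z\in Z_k$, let $I^k_z$ be the union of the $\sim_{\delta,k}$-classes of the elements $f(x_\alpha)$ with $\alpha\in X$ and $z\subseteq x_\alpha$. By $(*)_2$, different $z$ use different classes. The classes are convex and $f$ preserves order, so $z<z'$ implies $I^k_z<I^k_{z'}$.

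For each $s\in{}^{<\tau_k}2$ with an extension in $Z_k$, choose $\alpha\in X$ with $s\subseteq x_\alpha$, and mark the number of the $\sim_{\delta,k}$-class of $f(x_\alpha)$. At most $\tau_k$ numbers are marked, so they occur in a bounded part of our list of $\mathrm{cl}(H\cup\theta_k)$.

By 1.4(1)(a) there is $\beta<\lambda$ such that, for all large $k\in K$, the marked numbers occur among the first $g_\beta(\theta_k)$ entries. Remove the finitely many exceptional $k$ from $K$, and let
$$\bar v_k=\bar v[\delta,k,H,\theta_k,\beta].$$
For every $k\in K$, the assumptions of 1.3 now hold for $\theta_k$, $U$, $Z_k$, $\langle I^k_z:z\in Z_k\rangle$ and $\bar v_k$. Let $\xi^*_k<\theta_k$ be as in its conclusion.

**Stage D: recovering $A$.**

As $X$ is unbounded in $\lambda$, there is $\alpha\in X$ with $g_\alpha(\theta_k)\ge\xi^*_k$ for all large $k\in K$. Put $u=f(x_\alpha)$. By 1.3 and 1.7(2)(a):

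> $(*)_4$ For all large $k\in K$, the sets $R(\bar v_k,u,D_{\theta_k,g_\alpha(\theta_k)})$ and $R_{p_A(\theta_k)}$ agree on a final segment of $\tau_k$.

Attach to $A$ the tuple
$$\big(\delta,\ H,\ \beta,\ \alpha,\ u,\ \langle\theta_k:k\in K\rangle\big).$$
There are at most $\lambda$ such tuples. By Stage A, the first set in $(*)_4$ depends only on $U$, the tuple and $k$.

Suppose that $A$ and $A'$ receive the same tuple. By $(*)_4$ and 1.2(4), we have $p_A(\theta_k)=p_{A'}(\theta_k)$ for all large $k\in K$. By 1.7(1), $A=A'$. $\square_{1.8}$

**1.9 Conclusion.** *Assume:*

(a) *$2^\mu>\lambda$;*

(b) *$T$ is the theory of linear orders, or a complete theory with the strict order property and $|T|\le\mu$.*

*Then $\mathrm{univ}(\lambda,T)=2^\mu$.*

*Proof.* By 1.8, a family of $\chi$ linear orders of cardinality $\lambda$ embeds $L_A$ for at most $\chi\cdot\lambda$ sets $A$. So a jointly universal family has at least $2^\mu$ members.

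Let $T$ have the strict order property. Fix a formula defining a partial order on $n$-tuples with arbitrarily long finite chains. By compactness, every linear order of cardinality $\lambda$ occurs as a chain in some model of $T$ of cardinality $\lambda$. Given a jointly universal family for $T$, extend this partial order to a linear order on the $n$-tuples of each member. The result is a jointly universal family of linear orders. So the lower bound holds for $T$ too.

For the upper bound, take a $\lambda$-saturated model $N$ of $T$ of cardinality $2^\mu$. In the case of linear orders, take a $\lambda$-saturated dense order. Every model of cardinality $\lambda$ embeds into $N$. By 1.4(2) there is a cofinal family of $2^\mu$ subsets of $N$ of cardinality $\lambda$. Enlarge each to an elementary submodel of the same cardinality. $\square_{1.9}$

**1.10 Remark.** 1) If $2^\mu=\mu^+$, there is a saturated model in $\mu^+$. So when GCH holds below $\aleph_\omega$, a universal linear order in $\aleph_{\omega+1}$ exists if and only if $2^{\aleph_\omega}=\aleph_{\omega+1}$.

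2) The upper bound in 1.9 holds for every complete $T$ with $|T|\le\mu$. Thus linear orders have the largest possible universality number here.

3) The essential use of GCH is 1.2(2)(a): the clubs of $\tau_\theta$ have a scale of length $\theta$, for $\theta\in\mathfrak b$. We do not know whether 1.9 holds assuming only that $\mu$ is a strong limit.
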